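\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\title{Kirchberger's Theorem for Generalized Signotopes of~Arbitrary~Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergold, Felsner, Scheucher, Schr\"oder, and Steiner proved the planar case of Kirchberger's theorem for generalized signotopes, a class of triple orientations which includes those of simple topological drawings of complete graphs. We extend their theorem to every dimension~$d$. For this we introduce generalized signotopes of rank $d+1$. They include all signotopes of that rank and all generic point sets in~$\RR^d$, and they far outnumber oriented matroids.

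Our main result is that separability can be certified on subsets of at most $2d$ elements if $d$ is even, and of at most $2d+1$ elements if $d$ is odd. We also strengthen the conclusion so that the theorem becomes an equivalence. The bound is optimal for every even~$d$ and for $d=3$, and it is within two of the optimum for all other~$d$. In particular, the classic bound $d+2$ fails for every $d\ge3$.

Finally, we show that if the planar axiom ``at most two sign-changes'' is carried over literally, then there is no finite bound in any dimension $d\ge 3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether two finite point sets in $\RR^d$ can be separated by a hyperplane depends only on the orientations of the simplices they span. Separation therefore makes sense for any assignment of orientations to $(d+1)$-tuples, and one may ask which axioms are needed for the classic separation theorems. Bergold, Felsner, Scheucher, Schr\"oder, and Steiner~\cite{BFSSS} showed that very little is needed in the plane. They call an orientation of triples a \emph{generalized signotope} if the four triples of any 4-set, in lexicographic order, show at most two sign-changes. Their main theorem says that two non-empty sets in a generalized signotope are separable as soon as any four of their elements are. This is the case $d=2$ of Kirchberger's theorem, and it applies in particular to simple topological drawings of~$K_n$.

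Kirchberger's theorem holds in every dimension, with $d+2$ in place of four. In this article we determine what becomes of the theorem of Bergold et al.\ for $d\ge3$.
\begin{itemize}
\item With a suitable axiom, the theorem extends to all~$d$, with $2d$ (for even $d$) or $2d+1$ (for odd $d$) in place of four. It also becomes an equivalence (Theorem~\ref{thm:main}).
\item These numbers are optimal for all even $d$ and for $d=3$. For odd $d\ge5$ the optimum is $2d-1$ or $2d+1$, and we do not decide which (Theorem~\ref{thm:number}).
\item If one only asks for at most two sign-changes, the theorem fails for every $d\ge3$ and every finite number in place of four (Theorem~\ref{thm:packets}).
\end{itemize}

Section~\ref{sec:prelim} contains the definitions, which for $d=2$ agree with those of~\cite{BFSSS}. We prove the main theorem in Section~\ref{sec:kirchberger} and the lower bounds in Section~\ref{sec:number}. Section~\ref{sec:assumptions} shows that the assumptions are needed. The relation to point sets and signotopes is postponed to Section~\ref{sec:examples}, and Section~\ref{sec:discussion} lists open problems.

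\section{Preliminaries}
\label{sec:prelim}

Throughout, $d\ge2$ and $E$ is a finite set. We identify the signs $+,-$ with $\pm1$ and write $F+x$ and $F-x$ for $F\cup\{x\}$ and $F\setminus\{x\}$. Tuples have distinct entries, and set operations on tuples refer to the underlying sets. A map $\chi$ from the $(d+1)$-tuples of $E$ to $\{+,-\}$ is \emph{alternating} if exchanging two entries reverses the sign.

\subsection{Generalized Signotopes of Higher Rank}

A \emph{base} is a family $(p_x)_{x\in E}$ of points in $\RR^{d-2}$, any $d-1$ of which are affinely independent. One should think of it as the first $d-2$ coordinates of a configuration in~$\RR^d$. For $d=2$ it carries no information. Let $u_x=(1,p_x)\in\RR^{d-1}$. For a $d$-tuple $F=(f_1,\dots,f_d)$ put
\[
\lambda_F(f_i)=(-1)^{i-1}\det(u_{f_1},\dots,u_{f_{i-1}},u_{f_{i+1}},\dots,u_{f_d})\neq0,
\]
and $\lambda_F(x)=0$ for $x\notin F$. Up to scaling, $\sum_x\lambda_F(x)u_x=0$ is the only linear dependence supported on~$F$.

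A \emph{generalized signotope of rank $d+1$} over this base is an alternating map $\chi$ on the $(d+1)$-tuples of $E$ with the following property.
\begin{itemize}
\item[(G)] For any two $d$-tuples $F,G$ with different underlying sets, both signs occur among the numbers
\[
\lambda_G(x)\,\chi(F,x)\quad(x\in G\setminus F),\qquad\qquad
\lambda_F(x)\,\chi(G,x)\quad(x\in F\setminus G).
\]
\end{itemize}
Reordering $F$ or $G$ multiplies all these numbers by the same sign. Like the chirotope axiom, (G) is the sign version of a determinantal identity; see Section~\ref{sec:examples}.

If $E$ is linearly ordered, we regard it as a set of real numbers and call $p_x=(x,x^2,\dots,x^{d-2})$ the \emph{standard base}. Over this base the axiom is purely combinatorial. We describe $\chi$ by the map $\sigma\colon\binom{E}{d+1}\to\{+,-\}$ which records its values on increasing tuples. The \emph{packet} of a set $C=\{x_1<\dots<x_{d+2}\}$ is the sequence $\sigma(C-x_1),\dots,\sigma(C-x_{d+2})$. Recall that $\sigma$ is a \emph{signotope} if every packet has at most one sign-change~\cite{FelsnerWeil}.

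For distinct $d$-sets $F,G$, define a sequence $\sigma[F,G]$ as follows. Run through the symmetric difference $F\triangle G$ in increasing order, and write down $\sigma(F+x)$ if $x\in G$ and $\sigma(G+x)$ if $x\in F$. A sequence \emph{alternates} if any two consecutive terms differ.

\begin{lemma}\label{lem:standard}
Over the standard base, \textup{(G)} holds for $F,G$ if and only if $\sigma[F,G]$ does not alternate. It holds for all $F,G$ with $|F\triangle G|\le4$ if and only if every packet has at most two sign-changes.
\end{lemma}

\begin{proof}
Order $F$ and $G$ increasingly and write $F_{<x}=\{f\in F: f<x\}$. Then $\sgn\lambda_F(x)=(-1)^{|F_{<x}|}$ for $x\in F$, and $\chi(F,x)=(-1)^{d-|F_{<x}|}\sigma(F+x)$ for $x\notin F$. So the sign of the number at $x$ in (G) is the term of $\sigma[F,G]$ at $x$ multiplied by $(-1)^{d+|(F\triangle G)_{<x}|}$. This gives the first claim.

If $|F\triangle G|=2$, then both terms equal $\sigma(F\cup G)$. If $|F\triangle G|=4$, then $\sigma[F,G]$ consists of the four terms of the packet of $F\cup G$ indexed by $F\triangle G$, permuted by two disjoint transpositions. Such a permutation does not affect whether a sequence of length four alternates. Any four terms of a packet arise in this way, and the second claim follows.
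\end{proof}

For $d=2$ we always have $|F\triangle G|\le4$. Hence our generalized signotopes of rank~3 are exactly those of~\cite{BFSSS}. These also appear as interior triple systems in Knuth's monograph~\cite{Knuth}.

\subsection{Separators}

Let $A,B\subseteq E$ be disjoint, and define the \emph{color} $c(x)$ to be $+$ on $A$ and $-$ on~$B$. A set $C\subseteq A\cup B$ is \emph{separable} if there is a $d$-tuple $W$ in $C$ with $\chi(W,x)=c(x)$ for all $x\in C\setminus W$. We then say that $W$, or its underlying set, \emph{separates}~$C$. Sets with $d$ or $d+1$ elements are always separable.

We call $C$ \emph{overlapping} if its two color classes are not already separated in the base, that is, if
\[
\conv\{p_x:x\in A\cap C\}\cap\conv\{p_x:x\in B\cap C\}\neq\emptyset .
\]
For $d=2$ this just says that $A\cap C$ and $B\cap C$ are non-empty. In general, $C$ is overlapping if and only if the polytope
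\[
P(C)=\Big\{\mu\in\RR_{\ge0}^E:\ \mu_x=0\text{ for }x\notin C,\quad \sum_{x\in C}\mu_xc(x)u_x=0,\quad \sum_{x\in C}\mu_x=1\Big\}
\]
is non-empty. Since any $d-1$ of the $u_x$ form a basis, every vertex of $P(C)$ has exactly $d$ non-zero coordinates and can be perturbed to a point of $P(C)$ with support~$C$. It follows that the non-empty faces of $P(C)$ are the polytopes $P(C')$ with $C'\subseteq C$ overlapping, that these are distinct, and that $\dim P(C')=|C'|-d$.

A \emph{frame} is an overlapping $d$-set. Frames correspond to vertices, so every overlapping set contains one. We order each frame $F$ so that $\sgn\lambda_F=c$ on~$F$. This fixes the order up to even permutations, and so the set of \emph{errors}
\[
\err(F)=\{x\in(A\cup B)\setminus F:\ \chi(F,x)\ne c(x)\}
\]
is well defined. A frame $F\subseteq C$ is a \emph{positive separator} of $C$ if no element of $C\setminus F$ is an error, and a \emph{negative separator} if all of them are. These are the two ways in which the set $F$ can separate~$C$. We denote the numbers of positive and negative separators by $s^+(C)$ and $s^-(C)$, and we call $C$ \emph{strongly separable} if $s^+(C)\ge1$. For $d=2$ the frames are the pairs $(a,b)\in A\times B$, and separability and strong separability have the same meaning as in~\cite{BFSSS}.

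\section{Kirchberger's Theorem}
\label{sec:kirchberger}

\emph{Kirchberger's theorem}~\cite{Kirchberger} states that a finite two-colored point set in $\RR^d$ can be separated by a hyperplane if any $d+2$ of its points can. Goodman and Pollack~\cite{GoodmanPollack} proved a version for pseudolines. The theorem holds for oriented matroids of every rank, and Hochst\"attler, Keip, and Knauer~\cite{HKK} extended it to complexes of oriented matroids. Their proof uses an elimination axiom, which generalized signotopes lack. For generalized signotopes we only know of the planar result~\cite[Theorem~1]{BFSSS}.

Let $\kappa_d=2d$ for even $d$ and $\kappa_d=2d+1$ for odd~$d$. Define numbers $h_k$ by
\[
\sum_k h_kt^k=\sum_{C\subseteq A\cup B\text{ overlapping}}(t-1)^{|C|-d}.
\]
They form the $h$-vector of the simple polytope $P(A\cup B)$ and do not depend on~$\chi$.

\begin{theorem}[Kirchberger in Arbitrary Rank]\label{thm:main}
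Let $\chi$ be a generalized signotope of rank $d+1$, and let $A,B$ be disjoint sets such that $A\cup B$ is overlapping. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Every overlapping $C\subseteq A\cup B$ with $|C|\in\{d+2,d+4,\dots,\kappa_d\}$ is separable.
\item[\textup{(ii)}] Every overlapping $C\subseteq A\cup B$ has exactly one positive and exactly one negative separator.
\item[\textup{(iii)}] For every $k$, exactly $h_k$ frames have $k$ errors.
\end{enumerate}
In particular, \textup{(i)} implies that $A\cup B$ is strongly separable.
\end{theorem}

For $d=2$ the last sentence is the theorem of Bergold et al. They point out that its converse is false: a strongly separable set may have a non-separable 4-subset. The converse is restored if one asks for a pair with each possible number of errors in each color.

\begin{corollary}\label{cor:plane}
Let $A,B$ be disjoint non-empty sets in a generalized signotope of rank~$3$. All 4-subsets of $A\cup B$ which meet both sets are separable if and only if, for all $0\le i<|A|$ and $0\le j<|B|$, exactly one pair $(a,b)\in A\times B$ has $i$ errors in $A$ and $j$ errors in~$B$.
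\end{corollary}

Our proof is guided by unique sink orientations. The errors of a frame can be read as the outgoing edges at a vertex of $P(A\cup B)$. Positive and negative separators then become sinks and sources of faces, and (G) plays a role like that of the Szab\'o--Welzl condition~\cite{SzaboWelzl}. Felsner, G\"artner, and Tschirschnitz~\cite{FGT} used such orientations for pseudolines, Roch~\cite{Roch} for signotopes, and Borzechowski et al.~\cite{BHHSW} for the $\alpha$-Ham-Sandwich theorem. The count behind (iii) is standard for simple polytopes (cf.~\cite{Kalai}), and its refinement in Corollary~\ref{cor:plane} is the bijectivity of the refined index, due to G\"artner, Morris, and R\"ust~\cite{GMR}. The main task is to deduce (ii) from~(i).

\begin{lemma}\label{lem:unique}
Every $C\subseteq A\cup B$ satisfies $s^+(C)\le1$ and $s^-(C)\le1$.
\end{lemma}

\begin{proof}
For two positive separators $F,G$ of $C$, all numbers in (G) would be positive. For two negative separators, they would all be negative.
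\end{proof}

\begin{lemma}\label{lem:minimal}
Let $C$ be overlapping, and suppose that $s^+(C')=1$ for all overlapping $C'\subsetneq C$. Then
\begin{equation}\label{eq:euler}
s^-(C)-1=(-1)^{|C|-d}\big(s^+(C)-1\big).
\end{equation}
If moreover $s^+(C)=0$, then $|C|\in\{d+2,d+4,\dots,\kappa_d\}$ and $C$ is not separable.
\end{lemma}

\begin{proof}
A frame $F\subseteq C$ is a positive separator of $C'\subseteq C$ precisely if $F\subseteq C'\subseteq C\setminus\err(F)$. The sum of $(-1)^{|C'|-d}$ over these sets $C'$ is $1$ if $F$ is a negative separator of $C$, and $0$ otherwise. Therefore
\[
s^-(C)=\sum_{C'\subseteq C}(-1)^{|C'|-d}s^+(C').
\]
By Euler's relation for $P(C)$, the sum of $(-1)^{|C'|-d}$ over all overlapping $C'\subseteq C$ is~$1$. Subtracting gives~\eqref{eq:euler}.

From now on let $s^+(C)=0$. By \eqref{eq:euler} and Lemma~\ref{lem:unique}, the number $|C|-d$ is even and $s^-(C)=0$. Also $|C|>d$, because a frame is a positive separator of itself.

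\medskip
We first bound $|C|$. Let $R$ be the set of all $x\in C$ for which $C-x$ is overlapping. It is non-empty, and the $k=|C\setminus R|$ other elements lie in every frame contained in~$C$. For $x\in R$ let $F_x$ be the positive separator of $C-x$. Since $s^+(C)=0$, we have $\err(F_x)\cap C=\{x\}$, so these frames are distinct. For distinct $x,y\in R$ we have $x\in F_y$ or $y\in F_x$, as otherwise $C-x-y$ would have two positive separators. Each $F_x$ contains $d-k$ elements of $R$, whence $\binom{|R|}2\le|R|(d-k)$. This gives $|C|=|R|+k\le2d+1$. Since $|C|-d$ is even, $|C|$ has one of the stated values.

\medskip
Now suppose that a $d$-tuple $W$ separates~$C$. As $s^+(C)=s^-(C)=0$, its underlying set is not a frame. So the vector $\nu$ with $\nu_x=c(x)\lambda_W(x)$ on $W$, and zero elsewhere, has entries of both signs. Let
\[
X=\{x:\nu_x<0\}\qquad\text{and}\qquad V=\bigcup_{x\in X}P(C-x).
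\]
For $\mu\in P(C)$ put $t(\mu)=\min_{x\in X}\mu_x/|\nu_x|$. For $0\le t\le t(\mu)$ the vector $\mu+t\nu$ is non-negative, it is non-zero because $\nu$ has a positive entry, and it satisfies the homogeneous equations defining~$P(C)$. Rescaling it to coordinate sum~$1$ and letting $t$ run from $0$ to $t(\mu)$ gives a deformation retraction of $P(C)$ onto~$V$. Hence $V$ has Euler characteristic~$1$.

For $\emptyset\ne Y\subseteq X$, the intersection $\bigcap_{x\in Y}P(C-x)=P(C\setminus Y)$ has Euler characteristic $1$ if $C\setminus Y$ is overlapping and $0$ otherwise. By assumption this number is $s^+(C\setminus Y)$. Inclusion--exclusion and $s^+(C)=0$ now yield
\[
-1=\sum_{Y\subseteq X}(-1)^{|Y|}s^+(C\setminus Y)
=\sum_{\text{frames }F\subseteq C}\ \ \sum_{\err(F)\cap C\,\subseteq\, Y\,\subseteq\, X\setminus F}(-1)^{|Y|}.
\]
The inner sum vanishes unless $\err(F)\cap C=X\setminus F$. So some frame $F\subseteq C$ has this property.

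We test (G) on $F$ and $W$. For $x\in F\setminus W$ we have $\lambda_F(x)\chi(W,x)=\lambda_F(x)c(x)>0$. For $x\in W\setminus F$ we have
\[
\lambda_W(x)\chi(F,x)=\nu_x\cdot\big(c(x)\chi(F,x)\big)>0,
\]
because each of the two factors is negative exactly when $x\in X$. This contradicts~(G).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By Lemmas~\ref{lem:unique} and~\ref{lem:minimal}, an inclusion-minimal overlapping set without a positive separator would violate~(i). Thus $s^+(C)=1$ for all overlapping $C$, and \eqref{eq:euler} gives $s^-(C)=1$. This is~(ii).

A frame $F$ is a negative separator of $C$ precisely if $F\subseteq C\subseteq F\cup\err(F)$. Hence, without any assumption,
\begin{equation}\label{eq:count}
\sum_{\text{frames }F}t^{|\err(F)|}=\sum_{C\text{ overlapping}}s^-(C)\,(t-1)^{|C|-d}.
\end{equation}
So (ii) implies (iii). Finally, assume (iii) and put $t=2$ in~\eqref{eq:count}. Then $s^-(C)$ has average $1$ over the overlapping sets. By Lemma~\ref{lem:unique} each of them has a negative separator, and (i) follows.
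\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
If the 4-sets are separable, then (ii) holds. Counting as in \eqref{eq:count}, with one variable for each color, gives
\[
\sum_{F\in A\times B}y^{|\err(F)\cap A|}z^{|\err(F)\cap B|}
=\sum_{\substack{\emptyset\ne A'\subseteq A\\ \emptyset\ne B'\subseteq B}}(y-1)^{|A'|-1}(z-1)^{|B'|-1}
=\frac{y^{|A|}-1}{y-1}\cdot\frac{z^{|B|}-1}{z-1},
\]
which is the claimed distribution. Conversely, this identity with $y=z$ is~(iii).
\end{proof}

\section{The Kirchberger Number}
\label{sec:number}

The \emph{Kirchberger number} $K(d)$ is the least $k$ with the following property: in every generalized signotope of rank $d+1$, an overlapping set is separable provided that all its overlapping subsets of size at most $k$ are. For point sets and oriented matroids, $d+2$ elements suffice. For generalized signotopes this is only true in the plane.

\begin{theorem}\label{thm:number}
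We have $K(d)=2d$ for every even $d$, and $K(3)=7$. For odd $d\ge5$ we have $K(d)\in\{2d-1,2d+1\}$.
\end{theorem}

All examples in this section and the next use the standard base, and $A\cup B=E$. The frames are then the $d$-sets whose colors alternate. By the formula for $\chi$ in the proof of Lemma~\ref{lem:standard}, a $d$-set $W\subseteq C$ separates $C$ if and only if
\[
v_W(x)=c(x)\,(-1)^{|W_{<x}|}\,\sigma(W+x)
\]
is constant on $C\setminus W$. A \emph{plus-set} is a set $S$ with $\sigma(S)=+$. We call an example \emph{critical} if $E$ is overlapping and not separable, while all overlapping proper subsets are separable. A critical generalized signotope shows that $K(d)\ge|E|$.

\subsection{Dimension Three}

\begin{lemma}\label{lem:sparse}
If any two plus-sets of $\sigma\colon\binom E{d+1}\to\{+,-\}$ share fewer than $d$ elements, then $\sigma$ is a generalized signotope.
\end{lemma}

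\begin{proof}
Every packet has at most one plus. By Lemma~\ref{lem:standard}, an alternating sequence $\sigma[F,G]$ would have at least six terms, and so at least three pluses. Two of these would come from distinct sets which both contain $F$ or both contain~$G$.
\end{proof}

\begin{proposition}\label{prop:fano}
There is a critical generalized signotope of rank $4$ on seven elements.
\end{proposition}

\begin{proof}
Let $E=\{0,\dots,6\}$ and $c(x)=(-1)^x$. The plus-sets are the complements of the lines $\{i,i+1,i+3\}$ (mod~$7$) of the Fano plane. Any two of them share two elements, so Lemma~\ref{lem:sparse} applies. The set $\{0,1,2\}$ is a frame.

Fix a 3-set $W$. If $\sigma$ were constant, $v_W$ would alternate on the four elements of $E\setminus W$, because $x-|W_{<x}|$ is the position of $x$ in this set. In our example the value at $x$ is reversed precisely if $(E\setminus W)-x$ is a line. This happens for at most one $x$, so $v_W$ is not constant and $E$ is not separable.

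For $W=\{i+4,i+5,i+6\}$ the value at $i+2$ is reversed, so $v_W$ is constant on $\{i+1,i+2,i+3\}$. Thus $W$ separates $E-i$, and also $E-i-j$ for $j\in\{i+1,i+2,i+3\}$. This covers all sets of size five or six.
\end{proof}

\subsection{Even Dimensions}

In the next example $P(E)$ is a $d$-cube. Up to reversing coordinate directions, its orientation is the cyclic pseudo unique sink orientation of Bosshard and G\"artner~\cite{BosshardGaertner}. The work lies in extending it to all $(d+1)$-sets in such a way that (G) holds.

\begin{proposition}\label{prop:even}
For every even $d$ there is a critical generalized signotope of rank $d+1$ on $2d$ elements.
\end{proposition}

\begin{proof}
Arrange $E=\{1,\dots,2d\}$ on a cycle and split it into the \emph{pairs} $Q_j=\{2j-1,2j\}$, with $j$ taken modulo~$d$. Give $Q_j$ the color $(-1)^j$, and let $z_j$ be the first element of $Q_{j+1}$. Put $\varepsilon_1=-1$ and $\varepsilon_j=1$ for all other~$j$.

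For a $(d+1)$-set $S$ the integers $|S\cap Q_j|-1$ sum to~$1$. By the cycle lemma~\cite{Raney}, there is exactly one $j$ such that all their cyclic partial sums starting at $j$ are positive. With this $j$ we define
\[
\sigma(S)=\varepsilon_j\,(-1)^{[z_j\in S]},
\]
where the bracket is $1$ if $z_j\in S$ and $0$ otherwise.

For a $d$-set $F$ define $H_F\colon\ZZ/d\ZZ\to\ZZ$ by $H_F(j+1)-H_F(j)=|F\cap Q_j|-1$ and $\min H_F=0$. We think of $H_F(j)$ as a height just before~$Q_j$. The zeros of $H_F$ cut the cycle into \emph{$F$-blocks}. If $x\notin F$ lies in the $F$-block starting with $Q_j$, then all partial sums for $F+x$ starting at $j$ are positive. Hence
\begin{equation}\label{eq:block}
\sigma(F+x)=\varepsilon_j\,(-1)^{[z_j\in F+x]}.
\end{equation}

\medskip
To verify (G), suppose that $\sigma[F,G]$ alternates. Its length is even, so it also alternates cyclically. Call the elements of $F\setminus G$ \emph{rises} and those of $G\setminus F$ \emph{falls}. Walking around the cycle, we keep track of a \emph{level}, which goes up by one at each rise, goes down by one at each fall, and equals $H_F(j)-H_G(j)$ just before~$Q_j$. Alternation means that two terms of $\sigma[F,G]$ are equal exactly if their steps start from levels of the same parity. Together with \eqref{eq:block} this gives:
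\begin{itemize}
\item[$(*)$] In the $F$-block starting with $Q_j$, all falls other than $z_j$ start from levels of the same parity.
\end{itemize}

\emph{Case 1: $H_F$ and $H_G$ have no common zero.} The level is negative at zeros of $H_F$ and positive at zeros of~$H_G$. Take an $F$-block, starting with $Q_j$, which has a zero $i$ of $H_G$ in its interior. Between $i$ and the end of the block there is a fall from level~$1$ and a fall from level~$0$. By $(*)$ one of them is $z_j$, which forces $i=j+1$. So $j+1$ is the only zero of $H_G$ in the block. The level changes from negative to positive across $Q_j$, so $Q_j\subseteq F\setminus G$.

The $G$-block starting with $Q_{j+1}$ has the end of our $F$-block in its interior. We can therefore repeat the argument with $F$ and $G$ exchanged, and continue around the cycle. Thus the pairs belong alternately to $F$ and to~$G$. By \eqref{eq:block}, the two terms at $Q_{j+1}$ are $-\varepsilon_j,\varepsilon_j$, for every~$j$. Alternation now forces all $\varepsilon_j$ to be equal, a contradiction.

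\smallskip
\emph{Case 2: $H_F$ and $H_G$ have a common zero $j$.} Let $x$ be the first element of $F\triangle G$ from the start of $Q_j$ on. Before $x$ the two heights agree. After moving $j$ forward if necessary, $x$ therefore lies both in the $F$-block and in the $G$-block starting with~$Q_j$. By symmetry assume that $x$ is a rise. It starts from level~$0$. At the end of the $F$-block the level is at most~$0$, so the first fall $y$ after $x$ which starts from level~$1$ lies in this block.

The terms at $x$ and $y$ differ. By \eqref{eq:block}, the element $z_j$ lies in exactly one of $G+x$ and $F+y$, that is, $z_j\in(F\triangle G)\setminus\{x,y\}$. The choice of $x$ now gives $x\in Q_j$. The other element $x'$ of $Q_j$ lies in $G$, since $H_G(j)=0\le H_G(j+1)$. If $x'$ were also in $F$, then $z_j$ would be the next step after~$x$. As $z_j\ne y$, it would be a rise to level~$2$, and there would be a fall from level~$2$ between $z_j$ and $y$, contrary to~$(*)$.

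Hence $Q_j$ consists of one rise and one fall. So $j+1$ is again a common zero, and $Q_{j+1}$ meets $F\triangle G$. Repeating the argument, we see that every pair consists of one rise and one fall. Put $f_j=(-1)^{[2j-1\in F]}$. By \eqref{eq:block}, the term at $2j-1$ is $\varepsilon_jf_jf_{j+1}$. Alternation forces these $d$ terms to be equal. This is impossible, since $d$ is even and their product is~$-1$.

\medskip
So $\sigma$ is a generalized signotope. Its frames are the sets $F$ with one element from each pair. With $f_j$ as above, the element $x$ of $Q_j\setminus F$ satisfies
\[
v_F(x)=(-1)^j\cdot(-1)^{j-1}f_j\cdot\varepsilon_jf_{j+1}=-\varepsilon_jf_jf_{j+1}.
\]
These $d$ values have product $-1$, so no frame separates~$E$.

Let $C\subsetneq E$ be overlapping. Each pair $Q_j\not\subseteq C$ prescribes $f_j$ for all frames in $C$, and there is at least one such pair. Going backwards around the cycle, choose $f_j=\varepsilon_jf_{j+1}$ for all $Q_j\subseteq C$. The resulting frame separates~$C$. By Theorem~\ref{thm:main}, all overlapping proper subsets have exactly one positive separator. Lemma~\ref{lem:minimal} now shows that $E$ is not separable.
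\end{proof}

\subsection{Raising the Rank}

Let $\sigma\colon\binom E{d+1}\to\{+,-\}$ and a coloring $c$ be given. Obtain $E'$ by adding a new least element $o$ with $c(o)=-c(\min E)$. The \emph{lift} of $\sigma$ is the map $\sigma'(S)=\sigma(S-\min S)$ on $\binom{E'}{d+2}$. For signotopes this is a known construction (cf.~\cite{FelsnerWeil}).

\begin{lemma}[Lifting]\label{lem:lift}
The lift has the following properties.
\begin{enumerate}
\item[\textup{(a)}] If all packets of $\sigma$ have at most two sign-changes, then so do those of~$\sigma'$. If $\sigma$ is a generalized signotope, then so is~$\sigma'$.
\item[\textup{(b)}] If $C\subseteq E'$ and $C-\min C$ is separable in $\sigma$, then $C$ is separable in~$\sigma'$.
\item[\textup{(c)}] If $E$ is not separable in $\sigma$, then $E'$ is not separable in~$\sigma'$.
\item[\textup{(d)}] If $E$ is overlapping for $\sigma$, then so is $E'$ for $\sigma'$. If $C$ is overlapping for $\sigma'$, then so is $C-\min C$ for~$\sigma$.
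\end{enumerate}
\end{lemma}

\begin{proof}
(a) A packet of $\sigma'$ is a packet of $\sigma$ with its first term repeated. Now let $\sigma$ be a generalized signotope, and let $F,G$ be distinct $(d+1)$-sets with minima $f\le g$. Put $F'=F-f$ and $G'=G-g$.

If $g\in F$ and $F$ has at most one element below $g$, then $\sigma'[F,G]=\sigma[F',G']$. If $F$ has at least two elements below $g$, then the first two terms of $\sigma'[F,G]$ both equal $\sigma(G)$. In the remaining case $g\notin F$, and the sequence starts with $\sigma(G),\sigma(F'+g)$. These terms are equal if $F'=G'$, and they are followed by $\sigma[F',G']$ otherwise. In no case does the sequence alternate.

(b) Let $W$ be a $(d+1)$-set, $w=\min W$, and $U=W-w$. For $x\notin W$ the values for $\sigma'$ are
\[
v'_W(x)=-v_U(x)\quad\text{if }x>w,\qquad\qquad v'_W(x)=c(x)\sigma(W)\quad\text{if }x<w.
\]
So if $U$ separates $C-\min C$, then $U+\min C$ separates~$C$.

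(c) Suppose that $W$ separates $E'$. As $o$ and $\min E$ have different colors, $w$ is one of them. If $w=o$, then $U$ separates~$E$. If $w=\min E$, then $v'_W(o)=-v_U(w)$, and again $U$ separates~$E$.

(d) This is immediate, because frames are the sets with alternating colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Theorem~\ref{thm:main} gives $K(d)\le\kappa_d$, and Propositions~\ref{prop:fano} and~\ref{prop:even} give equality for $d=3$ and for even~$d$. Let $d$ be odd. By Lemma~\ref{lem:lift}, the lift of the critical example for $d-1$ is critical, so $K(d)\ge2d-1$. Finally, $2d$ is not among the sizes in Theorem~\ref{thm:main}(i). Hence an overlapping set of size $2d$ is separable whenever all its overlapping proper subsets are, and so $K(d)\ne2d$.
\end{proof}

\section{Necessity of the Assumptions}
\label{sec:assumptions}

The most literal extension of the definition in~\cite{BFSSS} only asks for at most two sign-changes in each packet. By Lemma~\ref{lem:standard}, this is (G) restricted to $|F\triangle G|\le4$. Beyond the plane, this condition admits no Kirchberger theorem. The same then holds for the weaker condition that no packet alternates.

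\begin{theorem}\label{thm:packets}
For all $d\ge3$ and $k$ there is a map $\sigma\colon\binom E{d+1}\to\{+,-\}$ with at most two sign-changes in every packet, and a coloring of $E$, such that $E$ is overlapping and not separable, while every $C\subseteq E$ with $d\le|C|\le k$ is separable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift} it suffices to treat $d=3$. Assume $k\ge5$ and let $n=4k$. The set $E$ consists of $[n]=\{1,\dots,n\}$, followed by four elements $y<y'<z<z'$. The elements $y,y'$ have color~$-$ and all others have color~$+$, so $E$ is overlapping. We write $y^*$ for either of $y,y'$ and $z^*$ for either of $z,z'$. Define signs on $[n]$ by
\begin{align*}
\varphi(ijl)=+&\iff\{i,j,l\}=\{t,t+1,t+3\}\text{ for some }1\le t\le n-3,\\
\alpha(ij)=+&\iff\{i,j\}=\{1,2\}\text{ or }\{i,j\}\subseteq\{n-2,n-1,n\},\\
\gamma(i)=+&\iff i\in\{1,n\}.
\end{align*}
Every pair lies in at most one triple with $\varphi=+$. Put $\eta(y)=\eta(z)=-$ and $\eta(y')=\eta(z')=+$. For $i<j<l<m$ in $[n]$ let
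\[
\begin{array}{lll}
\sigma(ijlm)=-, & \sigma(ijly^*)=\varphi(ijl), & \sigma(ijlz^*)=\varphi(ijl),\\[2pt]
\sigma(ijyy')=\alpha(ij),\quad & \sigma(ijyz^*)=+, & \sigma(ijy'z^*)=-\alpha(ij),\\[2pt]
\sigma(ijzz')=\gamma(i), & \sigma(iy^*zz')=\gamma(i),\quad & \sigma(iyy'z^*)=\eta(z^*),
\end{array}
\]
and $\sigma(yy'zz')=-$.

\paragraph{Packets.}
A 5-set with at least four elements in $[n]$ has at most one plus in its packet. If it has exactly three elements $i<j<l$ in $[n]$, the last two terms equal $\varphi(ijl)$. The first three terms are $\pm(\alpha(jl),\alpha(il),\alpha(ij))$, or $(+,+,+)$, or $(\gamma(j),\gamma(i),\gamma(i))$, and they have at most one sign-change. The remaining packets are
\[
\begin{array}{ll}
ijyy'z^*: & \eta(z^*),\ \eta(z^*),\ -\alpha(ij),\ +,\ \alpha(ij);\\[2pt]
ijy^*zz': & \gamma(j),\ \gamma(i),\ \gamma(i),\ \sigma(ijy^*z),\ \sigma(ijy^*z);\\[2pt]
iyy'zz': & -,\ \gamma(i),\ \gamma(i),\ +,\ -.
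\end{array}
\]
All of them have at most two sign-changes.

\paragraph{The set $E$ is not separable.}
First consider a frame $W=\{i,y^*,z^*\}$. Let $<_y$ be the natural order of $[n]$, and let $<_{y'}$ be the order $2,1,3,4,\dots,n-3,n,n-1,n-2$. For $x\notin W$ we have
\begin{equation}\label{eq:frames}
v_W(x)=\begin{cases}
+&\text{if }x\in[n]\text{ and }x<_{y^*}i,\\
-&\text{if }x\in[n]\text{ and }i<_{y^*}x,\\
\eta(y^*)\eta(z^*)&\text{if }x\in\{y,y'\},\\
\gamma(i)\eta(z^*)&\text{if }x\in\{z,z'\}.
\end{cases}
\end{equation}
So $W$ can only separate $E$ if $i$ is first or last in $<_{y^*}$ and $\gamma(i)=\eta(y^*)$. By the definition of $\gamma$ this never happens. For the other 3-sets we argue as follows.
\begin{itemize}
\item If $W\subseteq[n]$, then $v_W(y)=\varphi(W)=-v_W(z)$.
\item Let $W=\{i,j,w\}$ with $i<j$ in $[n]$ and $w\notin[n]$. For $x\in[n]$ the value $v_W(x)$ is $-\varphi(\{i,j,x\})$ if $i<x<j$, and $\varphi(\{i,j,x\})$ otherwise. This is constant on $[n]\setminus W$ only if $\{i,j\}$ is $\{1,n\}$, $\{n-2,n-1\}$, or $\{n-1,n\}$, and the constant is then $-\alpha(ij)$. But $v_W(y')=\alpha(ij)$ if $w\ne y'$, and $v_W(z)=\alpha(ij)$ if $w=y'$.
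\item If $W=\{i,y,y'\}$, then $v_W(z)\ne v_W(z')$.
\item If $W=\{i,z,z'\}$ with $i<n$, then $v_W(y)=\gamma(i)=-v_W(n)$.
\item If $W=\{n,z,z'\}$ or $W=\{y^*,z,z'\}$, then $v_W(1)=\gamma(1)\ne\gamma(2)=v_W(2)$.
\item If $W=\{y,y',z^*\}$, then $v_W$ is $\eta(z^*)$ on $[n]$ and $-\eta(z^*)$ at the remaining element.
\end{itemize}

\paragraph{Small sets are separable.}
Let $5\le|C|\le k$ and $N=C\cap[n]=\{i_1<\dots<i_m\}$. Then $m\ge1$.

Suppose that $C$ misses $\{y,y'\}$ or misses $\{z,z'\}$, so that $m\ge3$. If $m=3$, then $N$ separates~$C$. Let $m\ge4$. If $C$ misses $\{y,y'\}$, consider the triples $\{i_1,i_2,i_3\}$ and $\{i_1,i_3,i_4\}$. Otherwise consider $\{i_1,i_2,i_m\}$ and $\{i_2,i_3,i_m\}$. In both cases the two triples share a pair, so one of them has $\varphi=-$. This triple separates $C$, with constant value $+$ in the first case and $-$ in the second.

Now suppose that $C$ contains some $y^*$ and some $z^*$. If it does not contain all of $y,y',z,z'$, then \eqref{eq:frames} is constant on $C\setminus W$ when $i$ is the first, or else when $i$ is the last, element of $N$ in $<_{y^*}$. So let $C$ contain all four. If $i_1$ or $i_m$ is not in $\{1,n\}$, take it as $i$ and let $y^*=y$. If $N=\{1\}$ or $N=\{n\}$, take its element as $i$ and let $y^*=y'$. In both cases $\gamma(i)=\eta(y^*)$, and a suitable $z^*$ makes \eqref{eq:frames} constant on $C\setminus W$.

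In the remaining case $i_1=1$ and $i_m=n$. Then two consecutive elements $i<j$ of $N$ satisfy $j-i\ge4$. For $W=\{i,j,y\}$, all values of $v_W$ on $C\setminus W$ are~$-$.
\end{proof}

In the plane, overlapping means that both colors occur. In higher dimensions it cannot be replaced by that condition.

\begin{proposition}\label{prop:overlap}
For all $d\ge3$ and $k$ there is a generalized signotope of rank $d+1$ on a set $E=A\cup B$ with $A,B\neq\emptyset$ such that $E$ is not separable, while every $C\subseteq E$ with $d\le|C|\le k$ is separable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift} it suffices to find such an example for $d=2$ with $B=\emptyset$, since the first lift introduces the second color. Assume $k\ge5$. Let $E=\{0,\dots,4k-1\}$, with plus-sets $\{t,t+1,t+3\}$ (mod~$4k$). Every pair lies in at most one of them, so Lemma~\ref{lem:sparse} applies.

A pair $W$ splits the rest of the cycle $E$ into two arcs. The function $v_W$ is $+$ on one arc and $-$ on the other, except at an element which completes $W$ to a plus-set. If one arc is empty, there is exactly one such exception. Otherwise both arcs contain an element which is not an exception. Hence $E$ is not separable.

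A set $C$ is separated by any two cyclically consecutive elements which do not lie in a common plus-set inside~$C$. For $5\le|C|\le k$, take the ends of a longest gap; they have cyclic distance at least four. For $|C|=4$ there is at most one plus-set inside $C$, so such a pair exists as well.
\end{proof}

\section{Generalized Signotopes: Examples and Enumeration}
\label{sec:examples}

In rank~3, generalized signotopes include point sets and signotopes, and there are $2^{\Theta(n^3)}$ of them on $n$ elements~\cite{BFSSS}. In this section we show that all three facts extend to higher rank.

\begin{proposition}\label{prop:points}
Let $q_x=(p_x,r_x)\in\RR^{d-2}\times\RR^2$, $x\in E$, be points in general position such that the $p_x$ form a base. Then the orientations of their simplices form a generalized signotope over this base.
\end{proposition}

The assumption on the $p_x$ can always be achieved by a rotation.

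\begin{proof}
Let $[F,x]$ be the determinant whose columns are $(1,q_f)$ for $f\in F$, followed by $(1,q_x)$. Put $w_F=\sum_x\lambda_F(x)r_x\in\RR^2$. Since $\sum_x\lambda_G(x)(1,q_x)=(0,w_G)$, Laplace expansion along the last two rows gives
\[
\sum_{x\in G\setminus F}\lambda_G(x)[F,x]=(-1)^{d-1}\det(w_F,w_G).
\]
The right side is antisymmetric in $F$ and $G$. Therefore
\[
\sum_{x\in G\setminus F}\lambda_G(x)[F,x]+\sum_{x\in F\setminus G}\lambda_F(x)[G,x]=0.
\]
All terms are non-zero, so both signs occur.
\end{proof}

\begin{proposition}
Every signotope of rank $d+1$ is a generalized signotope over the standard base.
\end{proposition}

\begin{proof}
We use the description of signotopes as liftings of the alternating matroid, which goes back to Ziegler~\cite{Ziegler}. Add a largest element $\infty$, put $\sigma=+$ on all sets containing it, and let $\chi$ be the alternating extension. Fix an increasing $(d-1)$-tuple $R$. After reorienting each $x$ by $(-1)^{|R_{<x}|}$, the sign $\chi(R,x,y)$ for $x<y$ becomes $\sigma(R+x+y)$. These signs define a transitive tournament: a cyclic triangle avoiding $\infty$ would give a packet of the signotope with two sign-changes, and $\infty$ lies in no cyclic triangle. So $\chi$ satisfies the three-term Grassmann--Pl\"ucker relations and is a chirotope~\cite[Theorem~3.6.2]{OM}. Its contraction by $\infty$ is the alternating matroid of rank~$d$, whose covectors are the sign vectors of polynomials of degree at most $d-1$.

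Let $F,G$ be distinct increasing $d$-tuples in $E$. Eliminate $\infty$ between the cocircuits $\chi(F,\cdot)$ and $-\chi(G,\cdot)$. This gives a polynomial $q$ of degree at most $d-1$ whose sign is $\chi(F,x)$ on $G\setminus F$, $-\chi(G,x)$ on $F\setminus G$, and zero on $F\cap G$. If (G) failed for $F,G$, then $\sum_x\lambda_F(x)q(x)$ and $\sum_x\lambda_G(x)q(x)$ would be non-zero and of opposite signs. But both are positive multiples of $(-1)^{d-1}$ times the coefficient of degree $d-1$ in~$q$.
\end{proof}

The following construction is the higher-rank form of one used in~\cite{BFSSS}.

\begin{proposition}
For fixed $d$ there are $2^{\Theta(n^{d+1})}$ generalized signotopes of rank $d+1$ on $n$ elements over the standard base.
\end{proposition}

\begin{proof}
The upper bound is trivial. For the lower bound, split $E$ into $d+1$ intervals of almost equal size, and take any family of transversals as the plus-sets. A packet has at most two pluses, and if it has two, they are adjacent. So it has at most two sign-changes.

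Suppose that $\sigma[F,G]$ alternates. As in Lemma~\ref{lem:sparse}, we may assume that $F+x$ and $F+x'$ are plus-sets for distinct $x,x'\in G\setminus F$. Then $x$ and $x'$ lie in the unique interval $I$ missed by~$F$. No superset of $G$ is a transversal, so all pluses of the sequence are at elements of $G\cap I$. Half of the terms are pluses, hence they occur at all elements of $G\setminus F$, and $G\setminus F\subseteq I$. These terms are consecutive, a contradiction.
\end{proof}

There are only $2^{\Theta(n^d)}$ oriented matroids of rank $d+1$ on $n$ elements~\cite[Corollary~7.4.3]{OM}. So almost all generalized signotopes lie outside the reach of Kirchberger's theorem for oriented matroids.

\section{Discussion}
\label{sec:discussion}

The number four in the theorem of Bergold et al.\ is the common value of $d+2$ and $2d$ at $d=2$. By Theorem~\ref{thm:number}, it is $2d$ which persists in even dimensions. In odd dimensions one case distinction remains. The proof of Lemma~\ref{lem:minimal} shows that a critical example on $2d+1$ elements is very constrained: every set $E-x$ is overlapping, and the positive separators $F_x$ are the out-neighborhoods of a regular tournament on~$E$. The Fano plane yields such an example for $d=3$.

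\begin{question}
For which odd $d\ge5$ is $K(d)=2d+1$?
\end{question}

In rank~3, generalized signotopes were introduced to capture simple topological drawings. Our definition in higher rank comes from the identity in Proposition~\ref{prop:points} instead, and a topological counterpart is missing.

\begin{question}
Which topological drawings of the complete $(d-1)$-dimensional complex in $\RR^d$ induce generalized signotopes, and what is their Kirchberger number?
\end{question}

\end{document}
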